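\documentclass[oneside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{bbm}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\tikzset{
v/.style={draw, fill, circle, minimum size=1.5mm, inner sep=0},
e/.style={very thick}
}

\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Tor}{Tor}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\one}{\mathbbm{1}}

\title{The homology of the Brauer algebras by edge deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boyd, Hepworth and Patzt proved that the Brauer algebra on $n$ strands has the same homology as the symmetric group in all degrees if its parameter is invertible, and in degrees $i\leq (n-1)/2$ in general. We obtain both statements from a single induction on the number of edges of a graph, whose inductive step is one short exact sequence. Running the same induction on both sides of the diagrams extends the range to $i\leq n-2$.
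\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we give a short proof of the theorems of Boyd, Hepworth and Patzt~\cite{BHP} that compare the homology of the Brauer algebra with that of the symmetric group. The proof assumes only the definition of $\Tor$ and its long exact sequence.

\subsection{Homology of diagram algebras}

The techniques of homological stability were brought to diagram algebras by Boyd and Hepworth~\cite{BH}, who treated the Temperley--Lieb algebras, and were adapted to the Brauer algebras in~\cite{BHP}. For an invertible parameter, the argument of~\cite{BHP} uses \emph{inductive resolutions}. For a general parameter it also needs a highly acyclic complex, analysed by reduction to the complex of injective words, together with a spectral sequence and Nakaoka's stability theorem for the symmetric groups~\cite{Nak}.

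Shorter routes have been found since. Boyde~\cite{BoyIdem} reproved the invertible case using idempotents, and settled the case of an odd number of strands. In~\cite{BoyCover}, abstracting a construction of Sroka~\cite{Sro}, he obtained isomorphisms in a range from the Mayer--Vietoris complex of an \emph{idempotent cover} of an ideal. That method is applied to the partition and Jones annular algebras in~\cite{BoyCover}, and to the walled Brauer algebras by Fisher and Graves~\cite{FG}. It applies in the same way to the Brauer algebras, where it gives the range of~\cite{BHP}. It is the simplest earlier approach that we know of, and the closest to ours.

\subsection{Brauer algebras}

Fix a commutative ring $R$, an element $\delta\in R$ and an integer $n\geq 0$, and write $[n]=\{1,\dots,n\}$. The Brauer algebra $\Br_n=\Br_n(R,\delta)$ of~\cite{Bra} has an $R$-basis of \emph{diagrams}, that is, perfect matchings on a left and a right column of $n$ nodes each. To multiply two diagrams, one glues the right column of the first to the left column of the second and trades each closed loop for a factor of $\delta$.

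A matched pair within the right column is called a \emph{right arc}, and similarly on the left. The diagrams without right arcs are the permutations, and the other diagrams span a two-sided ideal. Including the former and killing the latter gives algebra maps
\[
    R\fS_n\xrightarrow{\ \iota\ }\Br_n\xrightarrow{\ \pi\ }R\fS_n,
    \qquad \pi\circ\iota=\mathrm{id}.
\]
We regard every $R\fS_n$-module as a $\Br_n$-module through $\pi$. This applies in particular to the trivial module $\one=R$, and the \emph{homology} of $\Br_n$ is $\Tor_*^{\Br_n}(\one,\one)$.

\subsection{Results}

All three theorems concern the induced maps
\[
    H_i(\fS_n;\one)
    \xrightarrow{\ \iota_*\ }
    \Tor_i^{\Br_n}(\one,\one)
    \xrightarrow{\ \pi_*\ }
    H_i(\fS_n;\one).
\]

\begin{atheorem}\label{thmA}
If $\delta$ is invertible, or if $n$ is odd, then $\iota_*$ and $\pi_*$ are inverse isomorphisms for all $i$.
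\end{atheorem}

\begin{atheorem}\label{thmB}
For any $\delta$, the maps $\iota_*$ and $\pi_*$ are inverse isomorphisms when $n\geq 2i+1$.
\end{atheorem}

These are Theorems A and B of~\cite{BHP}, together with the case of odd $n$ from~\cite{BoyIdem}. Our contribution to them is the proof. It is asked in~\cite{BHP} whether the range of Theorem~\ref{thmB} is sharp, and the question is recorded as open for even $n>2$ in~\cite{FG}. A small extension of our proof shows that the range can be doubled.

\begin{atheorem}\label{thmC}
For any $\delta$, the maps $\iota_*$ and $\pi_*$ are inverse isomorphisms when $n\geq i+2$.
\end{atheorem}

This matches the vanishing range for the Temperley--Lieb algebras in~\cite{BH}. For $n=2$ and non-invertible $\delta$ it cannot be improved, by a computation in the introduction of~\cite{BHP}. We do not address its sharpness for larger even $n$.

\subsection{Method of proof}

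As in~\cite{BHP,BoyIdem,BoyCover}, an elementary change of rings reduces the problem to the vanishing of $\Tor_i^{\Br_n}(\one,R\fS_n)$ for suitable $i>0$. The simplification lies in the proof of this vanishing.

The module $R\fS_n$ is obtained from $\Br_n$ by forbidding all right arcs. We forbid them one at a time, and record the forbidden arcs as the edges of a graph. The diagrams lost at a given step all contain one particular arc. Erasing that arc leaves a module of the same kind with two fewer nodes on the right. In the long exact sequence, therefore, one homological degree is exchanged for two nodes, and this accounts for the range $2i<n$. The induction ends at graphs without edges, whose modules are projective as long as one node remains or $\delta$ is invertible.

The idea of inducting over quotients by right arcs comes from the inductive resolutions of~\cite{BH,BHP}. The modules $\Br_n/J_X$ of~\cite{BHP} are those of our graphs on $[n]$ that consist of a clique and isolated vertices. Allowing all graphs, and letting the right column shrink, gives a family that contains the kernels we need, so there is nothing left to resolve. The method of~\cite{BoyCover} requires one to find idempotent generators for intersections of ideals, assemble these intersections into a chain complex, and prove that complex acyclic. The same modules occur at the bottom of our induction, up to isomorphism. However, they are all handled by one identity (Lemma~\ref{lem-zigzag}), and we need neither the complex nor its acyclicity.

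\subsection{Outline}

Section~\ref{sec-background} proves two standard lemmas. Section~\ref{sec-edges} contains the induction, and ends with the proof of Theorems~\ref{thmA} and~\ref{thmB}. Section~\ref{sec-C}, which is not needed for those theorems, proves Theorem~\ref{thmC}.

\section{Background}\label{sec-background}

\subsection{Rectangular diagrams}

We will use diagrams whose two columns may differ in size. These are the morphisms of the Brauer category~\cite{LZ}.

\begin{defn}
For finite sets $W$ and $V$, let $\Br(W,V)$ be the free $R$-module on the perfect matchings of $W\sqcup V$, drawn with $W$ on the left and $V$ on the right. Gluing diagrams and trading loops for factors of $\delta$ defines an associative product
\[
    \Br(U,W)\otimes_R\Br(W,V)\longrightarrow\Br(U,V),
\]
with identity elements $1_V\in\Br(V,V)$. In particular $\Br_n=\Br([n],[n])$, and $\Br([n],V)$ is a left $\Br_n$-module.
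\end{defn}

In a product $xy$ of diagrams, a right arc of $y$ does not meet the glued column. It therefore survives as a right arc of $xy$, and erasing it before or after multiplying gives the same result. The same holds for a left arc of $x$.

The next lemma is the familiar straightening of a zigzag. The reversed product $ba$ is an idempotent of the kind used in~\cite{BoyIdem}.

\begin{lem}\label{lem-zigzag}
Let $V\subseteq[n]$ with $n-|V|$ even. If $V$ is nonempty or $\delta$ is invertible, then there are $a\in\Br(V,[n])$ and $b\in\Br([n],V)$ with $ab=1_V$.
\end{lem}

\begin{proof}
After relabelling we may take $V=[r]$. Let $a$ join left node $j$ to right node $j$ for $j\leq r$, and give it the right arcs $\{r+1,r+2\},\dots,\{n-1,n\}$. If $r\geq 1$, let $b$ join left node $j$ to right node $j$ for $j<r$, let it join left node $n$ to right node $r$, and give it the left arcs $\{r,r+1\},\dots,\{n-2,n-1\}$. Here is $ab$ for $n=6$ and $r=2$.
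\[
\begin{tikzpicture}[x=1.5cm,y=-.45cm]
\foreach \k in {0,1} {\node[v] (l\k) at (0,\k) {}; \node[v] (r\k) at (2,\k) {};}
\foreach \k in {0,...,5} {\node[v] (m\k) at (1,\k) {};}
\draw[e] (l0) -- (m0);
\draw[e] (m0) -- (r0);
\draw[e] (l1) -- (m1);
\draw[e] (m1) to[out=0,in=0] (m2);
\draw[e] (m2) to[out=180,in=180] (m3);
\draw[e] (m3) to[out=0,in=0] (m4);
\draw[e] (m4) to[out=180,in=180] (m5);
\draw[e] (m5) to[out=0,in=180] (r1);
\end{tikzpicture}
\]
The strand from left node $r$ passes through the middle nodes $r,r+1,\dots,n$ and ends at right node $r$, so there are no loops and $ab=1_V$. If $r=0$, then $\delta$ is invertible, and we take $b$ to be $\delta^{-n/2}$ times the mirror image of $a$.
\end{proof}

\subsection{Tor groups and change of rings}

The following argument is used in~\cite[Section~4]{BHP}, and in a range of degrees in~\cite{BoyCover}.

\begin{lem}\label{lem-rings}
Let $i\geq 0$, and suppose that $\Tor_j^{\Br_n}(\one,R\fS_n)=0$ for $1\leq j\leq i$. Then $\iota_*$ and $\pi_*$ are inverse isomorphisms in degree $i$.
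\end{lem}

\begin{proof}
Let $P_*$ be a free resolution of the right $\Br_n$-module $\one$. Then $Q_*=P_*\otimes_{\Br_n}R\fS_n$ is a complex of free right $R\fS_n$-modules with $H_0(Q_*)=\one$ and, by hypothesis, $H_j(Q_*)=0$ for $1\leq j\leq i$. So $Q_{i+1}\to\dots\to Q_0$ is the beginning of a free resolution of $\one$ over $R\fS_n$, and $\pi_*$ is induced in degree $i$ by the natural map
\[
    P_*\otimes_{\Br_n}\one\longrightarrow Q_*\otimes_{R\fS_n}\one.
\]
This map is an isomorphism of complexes. Since $\pi_*\circ\iota_*=\mathrm{id}$, the inverse of $\pi_*$ is~$\iota_*$.
\end{proof}

\section{Deleting edges}\label{sec-edges}

In this section we verify the hypothesis of Lemma~\ref{lem-rings}. Throughout, a \emph{graph} is a simple graph whose vertex set is a subset $V\subseteq[n]$, possibly empty, with $n-|V|$ even.

\begin{defn}
For a graph $\Gamma$ on $V$, let $M(\Gamma)$ be the quotient of $\Br([n],V)$ by the span of the diagrams that have some edge of $\Gamma$ as a right arc.
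\end{defn}

Right arcs survive multiplication on the left, so $M(\Gamma)$ is a left $\Br_n$-module. It has an $R$-basis consisting of the diagrams none of whose right arcs is an edge of $\Gamma$. For the complete graph $K_n$ on $[n]$ we have $M(K_n)=R\fS_n$. The goal of the section is the following theorem.

\begin{thm}\label{thm-vanishing}
Let $\Gamma$ be a graph on $V$, and let $i\geq 0$ with $(i,|V|)\neq(0,n)$. Suppose that $2i<|V|$, or that $\delta$ is invertible, or that $n$ is odd. Then
\[
    \Tor_i^{\Br_n}(\one,M(\Gamma))=0.
\]
\end{thm}

The proof rests on one exact sequence. It is modelled on the usual recursion for counting matchings, which sorts them by whether they use a given edge.

\begin{lem}\label{lem-ses}
Let $e$ be an edge of $\Gamma$. Form $\Gamma'$ from $\Gamma$ by deleting the edge $e$ only, and form $\Gamma''$ by deleting both ends of $e$ and all edges that meet them. Then there is an exact sequence of left $\Br_n$-modules
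\[
    0\longrightarrow M(\Gamma'')\longrightarrow M(\Gamma')\longrightarrow M(\Gamma)\longrightarrow 0,
\]
in which the first map inserts the right arc $e$ and the second is the quotient map.
\end{lem}

\begin{proof}
The kernel of the quotient map has a basis consisting of the diagrams that have $e$, but no other edge of $\Gamma$, as a right arc. The remaining right arcs of a diagram containing $e$ are disjoint from $e$, so they are edges of $\Gamma$ exactly when they are edges of $\Gamma''$. Erasing $e$ and its two nodes is therefore a bijection from this basis to the basis of $M(\Gamma'')$, and it commutes with multiplication on the left.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-vanishing}]
We induct on the number of edges of $\Gamma$, for all $V$ and $i$ at once.

Suppose that $\Gamma$ has no edges, so that $M(\Gamma)=\Br([n],V)$. Under each of the three hypotheses, $V$ is nonempty or $\delta$ is invertible, so Lemma~\ref{lem-zigzag} provides $a$ and $b$ with $ab=1_V$. The maps of left $\Br_n$-modules
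\[
    \Br([n],V)\xrightarrow{\ x\mapsto xa\ }\Br_n\xrightarrow{\ y\mapsto yb\ }\Br([n],V)
\]
compose to the identity. Thus $M(\Gamma)$ is projective, which settles the case $i>0$. If $i=0$ then $|V|<n$, so every diagram in $\Br(V,[n])$ has a right arc. Hence $xa$ acts as zero on $\one$ for all $x\in M(\Gamma)$, and in $\one\otimes_{\Br_n}M(\Gamma)$ we have $1\otimes x=1\otimes(xa)b=0$.

Now suppose that $\Gamma$ has an edge. Lemma~\ref{lem-ses} gives an exact sequence
\[
    \Tor_i^{\Br_n}(\one,M(\Gamma'))
    \longrightarrow
    \Tor_i^{\Br_n}(\one,M(\Gamma))
    \longrightarrow
    \Tor_{i-1}^{\Br_n}(\one,M(\Gamma'')),
\]
where $\Gamma'$ and $\Gamma''$ have fewer edges than $\Gamma$. The first term vanishes by induction. The last term is zero if $i=0$. Otherwise it too vanishes by induction, since $\Gamma''$ has $|V|-2<n$ vertices and $2i<|V|$ implies $2(i-1)<|V|-2$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmA} and~\ref{thmB}]
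Under the hypotheses of either theorem, Theorem~\ref{thm-vanishing} with $\Gamma=K_n$ gives $\Tor_j^{\Br_n}(\one,R\fS_n)=0$ for $1\leq j\leq i$. Now apply Lemma~\ref{lem-rings}.
\end{proof}

\section{Proof of Theorem~\ref{thmC}}\label{sec-C}

In this section we forbid left arcs as well as right arcs, so that the induction has $2n$ nodes to spend rather than $n$. To treat the two sides together we use the bar complex. For a related use of rectangular diagrams in the Temperley--Lieb setting, see the work of Boyd, Boyde, Randal-Williams and Sroka~\cite{BBRS}.

\begin{defn}
For graphs $\Lambda$ on $W$ and $\Gamma$ on $V$, let $M(\Lambda,\Gamma)$ be the quotient of $\Br(W,V)$ by the span of the diagrams that have an edge of $\Lambda$ as a left arc or an edge of $\Gamma$ as a right arc. Let $E$ be the graph on $[n]$ with no edges. Define a chain complex $C(\Lambda,\Gamma)$ in non-negative degrees by
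\[
    C(\Lambda,\Gamma)_p=
    \begin{cases}
        M(\Lambda,\Gamma) & p=0,\\
        M(\Lambda,E)\otimes_R\Br_n^{\otimes(p-1)}\otimes_R M(E,\Gamma) & p\geq 1,
    \end{cases}
\]
\[
    \partial(x_0\otimes\dots\otimes x_p)
    =\sum_{j=0}^{p-1}(-1)^j\,x_0\otimes\dots\otimes x_jx_{j+1}\otimes\dots\otimes x_p.
\]
\end{defn}

The products are well defined because outer arcs survive multiplication, and $\partial^2=0$ by associativity. In positive degrees this is the two-sided bar complex, shifted up by one. Since $\Br_n$ and $M(E,\Gamma)$ are free over $R$, the bar resolution of $M(E,\Gamma)$ is a free resolution~\cite[Section~8.6]{Wei}. Therefore
\begin{equation}\label{eq-bar}
    H_{j+1}(C(\Lambda,\Gamma))\cong\Tor_j^{\Br_n}(M(\Lambda,E),M(E,\Gamma))
    \qquad\text{for } j\geq 1.
\end{equation}

\begin{prop}\label{prop-two-sided}
$H_p(C(\Lambda,\Gamma))=0$ whenever $2p<|W|+|V|$.
\end{prop}

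\begin{proof}
We induct on the total number of edges of $\Lambda$ and $\Gamma$, and may assume $p\geq 0$. Reflecting diagrams and reversing tensor factors identifies $C(\Lambda,\Gamma)$ with $C(\Gamma,\Lambda)$, up to the sign of each differential, so we are free to exchange the two sides.

Suppose that there are no edges. Since $|W|+|V|>0$, we may assume that $W$ is nonempty. Choose $a$ and $b$ with $ab=1_W$ by Lemma~\ref{lem-zigzag}, and set
\[
    s(x_0\otimes\dots\otimes x_p)=a\otimes bx_0\otimes x_1\otimes\dots\otimes x_p.
\]
The first term of $\partial s(x)$ is $x$, and the others add up to $-s\partial(x)$. So the complex is contractible.

Otherwise we may assume that $\Gamma$ has an edge $e$. Erasing a right arc does not affect left arcs, so the proof of Lemma~\ref{lem-ses} applies to $M(\Lambda,-)$ just as it does to $M(E,-)=M(-)$. Tensoring with free $R$-modules preserves exactness, and inserting $e$ commutes with multiplication on the left. We thus obtain an exact sequence of complexes
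\[
    0\longrightarrow C(\Lambda,\Gamma'')\longrightarrow C(\Lambda,\Gamma')\longrightarrow C(\Lambda,\Gamma)\longrightarrow 0.
\]
Both $H_p(C(\Lambda,\Gamma'))$ and $H_{p-1}(C(\Lambda,\Gamma''))$ vanish by induction, and hence so does $H_p(C(\Lambda,\Gamma))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
We have $M(K_n,E)=M(E,K_n)=R\fS_n$, so Proposition~\ref{prop-two-sided} and~\eqref{eq-bar} give
\[
    \Tor_j^{\Br_n}(R\fS_n,R\fS_n)=0\qquad\text{for }1\leq j\leq n-2.
\]
We show by induction on $j$ that $\Tor_j^{\Br_n}(N,R\fS_n)=0$ in the same range for every right $R\fS_n$-module $N$. Write $N=F/N'$ with $F$ free over $R\fS_n$. Since $\Tor_j^{\Br_n}(F,R\fS_n)=0$, the group $\Tor_j^{\Br_n}(N,R\fS_n)$ is the kernel of
\[
    \Tor_{j-1}^{\Br_n}(N',R\fS_n)\longrightarrow\Tor_{j-1}^{\Br_n}(F,R\fS_n).
\]
For $j=1$ this map is the inclusion $N'\to F$, and for $j>1$ its domain vanishes by induction. Taking $N=\one$ and applying Lemma~\ref{lem-rings} with $i\leq n-2$ gives the theorem.
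\end{proof}

\end{document}
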